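\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
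\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Strong solutions for the Griffith energy: a short proof]{A short proof of the existence of strong solutions to the Dirichlet problem for the Griffith energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambolle and Crismale proved that a weak minimiser of the Griffith energy, under a Dirichlet condition on a $C^1$ part of the boundary, has an essentially closed jump set, outside which it is smooth in the interior and continuous up to the Dirichlet boundary. We give a short proof of this theorem in every dimension, treating interior and boundary points together. A single Whitney extension replaces the displacement by a Sobolev function with the same Dirichlet datum, changing it only on a set whose volume is superlinear in the area of the crack. No Korn-type inequality, approximation theorem or compactness theorem for discontinuous displacements is assumed.
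\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the theorem of Chambolle and Crismale \cite{CC19} on strong solutions to the Dirichlet problem in brittle fracture. Let $\Omega\subset\Omega'$ be bounded open subsets of $\Rn$, $n\geq2$, and assume that the Dirichlet boundary $\dod:=\Omega'\cap\partial\Omega$ is of class $C^1$. Let $K\subset\Omega\cup\dod$ be relatively closed and let $u_0\in W^{1,\infty}(\Rn;\Rn)$. In the model of Francfort and Marigo \cite{FM98} one minimises the Griffith energy
\begin{equation}\label{eq:G}\tag{G}
\int_{\Omega'\sm(\Gamma\cup K)}\C e(u):e(u)\dx+2\beta\,\hn\big((\Gamma\sm K)\cap\Omega'\big)
\end{equation}
over the pairs $(u,\Gamma)$ such that $\Gamma$ is closed, $u=u_0$ in $\Omega'\sm\ol\Omega$, and
\[
u\in C^1(\Omega\sm(\Gamma\cup K);\Rn)\cap C(\Omega'\sm(\Gamma\cup K);\Rn)\,.
\]
Here $e(u)$ is the symmetric part of $\nabla u$, $\beta>0$, and $\C$ is a symmetric, positive definite linear map on symmetric matrices. A minimising pair is a \emph{strong solution}. In the weak formulation $u$ ranges in Dal Maso's space $GSBD$ \cite{DM13} and $\Gamma$ is the jump set $J_u$. Weak minimisers exist by \cite{CC21}. The theorem of \cite{CC19}, which is Theorem~\ref{thm:main} and Corollary~\ref{cor:main} below, says that they are strong solutions. We recover it in full, together with the density lower bound for quasi-minimisers (Theorem~\ref{thm:density}), and we obtain H\"older continuity with exponent $3/4$ up to $\dod$, away from the crack.

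The model for such results is the work of De Giorgi, Carriero and Leaci \cite{DCL89} on the Mumford--Shah functional, carried to the Dirichlet boundary by Babadjian and Giacomini \cite{BG14}. It relies on truncation, which is not available when only $e(u)$ is controlled. For the Griffith energy, interior regularity is due to Conti, Focardi and Iurlano \cite{CFI19} in the plane and to Chambolle, Conti and Iurlano \cite{CCI19} in general. Starting from the Korn--Poincar\'e inequality of \cite{CCF16}, the latter paper smooths $u$ inside a cube. It has to estimate the elastic energy with asymptotically sharp constant, the new jump created in a boundary layer, and the traces on the boundary of the cube. The proof in \cite{CC19} corrects that construction near $\dod$. The more recent interior results of Friedrich, Labourie and Stinson \cite{FLS24} also rest on it.

We use instead the following statement (Theorem~\ref{thm:lusin}). If $u\in GSBD^2(B_2)$ vanishes on a Lipschitz subgraph $D$, then there is $v\in H^1(B_1;\Rn)$, vanishing on $D$, with
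\begin{equation}\label{eq:intro}
\int_{B_1}|e(v)|^2\dx\leq C\int_{B_2}|e(u)|^2\dx\,,\qquad |\{v\neq u\}|\leq C\,\hn(J_u)^{\frac n{n-1}}\,.
\end{equation}
Without the constraint on $D$, this is contained in a theorem of Cagnetti, Chambolle and Scardia \cite[Theorem~1.2]{CCS22}, proved in the plane in \cite{CFI17}. The proof in \cite{CCS22} iterates a construction of the type of \cite{CCI19}, so quoting it would only move the difficulty elsewhere. Our main observation is that \eqref{eq:intro} can be proved directly, in one step. We keep $u$ on the closed set $F$ of points around which the jump has small density \emph{at every scale}. Each Whitney ball of $\Rn\sm F$ then contains little jump, so that $u$ is close in measure to a rigid motion there, and we glue these rigid motions. There are no bad balls, no jump is created, and no constant has to be sharp. The Dirichlet condition is kept by choosing the zero motion on the balls that meet $D$.

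The construction follows the classical Lipschitz truncation (see \cite{AF84}, and \cite{Ebo03} for $BD$), with a fractional maximal function of the jump measure in place of the maximal function of the gradient. Partitions of unity on cubes containing little jump were already used in \cite{Fri17,CCI19}. The local estimate we need, Lemma~\ref{lem:rigid}, is a weak form of the inequality of \cite{CCF16}. Its proof uses their idea of integrating along segments that avoid the jump, and the familiar device of testing against the vertices of a simplex (compare \cite{AT22} and \cite[Lemma~2.7]{Con26}).

Once \eqref{eq:intro} is known, $v$ can play the role of the truncation in \cite{DCL89}. As in that paper (see also \cite[Chapter~7]{AFP}), a competitor is attached to $u$ by cutting along a sphere, and the cost of the cut is negligible because $\frac n{n-1}>1$. This gives the decay of the energy in Section~\ref{sec:decay}. In Section~\ref{sec:strong} one iteration of the decay yields both the density lower bound and the continuity up to $\dod$. The passage to quasi-minimisers and the iteration follow the scheme of \cite{DCL89,BG14,CC19}, and are proved in full.

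\section{Notation and preliminaries}\label{sec:prelim}

We write $|E|$ for the Lebesgue measure of $E$, $B_\varrho(x)$ for open balls, $B_\varrho:=B_\varrho(0)$, $a\odot b$ for the symmetrised tensor product, and $W(\xi):=\C\xi:\xi$. Thus $W(\xi)$ is comparable to $|\xi|^2$. A function \emph{vanishes on $D$} if it is zero a.e.\ in the part of $D$ where it is defined.

\begin{definition}\label{def:flat}
A set $D\subset\Rn$ is \emph{$\varepsilon$-flat} in a ball $B$ if, in suitable orthonormal coordinates,
\[
D\cap B=\{(x',x_n)\in B\colon x_n<g(x')\}\quad\text{for some } g\colon\R^{n-1}\to\R \text{ with }\Lip(g)\leq\varepsilon\,.
\]
\end{definition}

This property is inherited by smaller balls, and it includes the cases $D\cap B=\emptyset$ and $D\supset B$.

\medskip
\noindent\textbf{Function spaces.}
Let $U\subset\Rn$ be open and bounded. For $u\colon U\to\Rn$ measurable, $|\xi|=1$ and $y\in\xi^\perp$, consider the slice $u^\xi_y(t):=u(y+t\xi)\cdot\xi$, and set $E^\xi_y:=\{t\colon y+t\xi\in E\}$. The function $u$ belongs to $GSBD(U)$ if there is a finite measure $\lambda$ on $U$ such that, for every $\xi$, almost every slice is in $SBV_{\rm loc}(U^\xi_y)$ and
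\[
\int_{\xi^\perp}\Big(|\mathrm{D}u^\xi_y|\big(E^\xi_y\sm J^1_{u^\xi_y}\big)+\#\big(E^\xi_y\cap J^1_{u^\xi_y}\big)\Big)\,\mathrm{d}y\leq\lambda(E)\qquad\text{for $E\subset U$ Borel},
\]
where $J^1$ denotes the jumps of size at least $1$. We use the following basic facts \cite[Theorems~6.2, 8.1 and~9.1]{DM13}. The jump set $J_u$, where $u$ has different approximate limits on the two sides of a hyperplane, is countably $(n-1)$-rectifiable. The approximate symmetric gradient $e(u)$ exists a.e.; being defined by an approximate limit, it satisfies $e(u)=e(w)$ a.e.\ in $\{u=w\}$. For every $\xi$ and a.e.\ $y\in\xi^\perp$,
\begin{equation}\label{eq:slice}
(u^\xi_y)'(t)=e(u)(y+t\xi)\,\xi\cdot\xi\quad\text{for a.e.\ }t\,,\qquad J_{u^\xi_y}\subset(J_u)^\xi_y\,.
\end{equation}

The vector space $GSBD^2(U)$ consists of those $u$ with $e(u)\in L^2$ and $\hn(J_u)<\infty$. It contains $H^1(U;\Rn)$, and $\hn(J_v)=0$ for $v\in H^1$. If $u\in GSBD^2(U)$ is replaced by an $H^1$ function on a ball $B\Subset U$, the result is still in $GSBD^2(U)$, since each slice acquires at most two jumps, both on $\partial B$. For $u\in GSBD^2(U)$ the density theorems for rectifiable sets \cite[Section~2.9]{AFP} give
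\begin{equation}\label{eq:dens}
\lim_{\varrho\to0}\frac{\hn(J_u\cap B_\varrho(x))}{\varrho^{n-1}}\
\begin{cases}>0&\text{for $\hn$-a.e.\ }x\in J_u\,,\\ =0&\text{for $\hn$-a.e.\ }x\in U\sm J_u\,.\end{cases}
\end{equation}

\medskip
\noindent\textbf{Rigid motions.}
A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. The classical Korn--Poincar\'e inequality (see e.g.\ \cite[Theorem~2.1 and Remark~2.2]{Con26}) provides, for each $v\in H^1(B_1;\Rn)$, a rigid motion $b$ with
\begin{equation}\label{eq:korn}
\|v-b\|_{H^1(B_1)}\leq C\|e(v)\|_{L^2(B_1)}\,.
\end{equation}
If $v$ vanishes on a given ball contained in $B_1$, one can take $b=0$, with $C$ depending on the radius of that ball. Moreover, for every affine map $a$,
\begin{equation}\label{eq:affine}
\sup_{B_r(x)}|a|\leq C(n,c)\sup_E|a|\qquad\text{if } E\subset B_r(x)\text{ and }|E|\geq c\,r^n\,.
\end{equation}
Indeed, if $|a|\leq t$ on $E$, then for each nonconstant component $a^k$ the set $E$ lies in a slab of width $2t/|\nabla a^k|$, whence $|\nabla a^k|\leq Ct/r$.

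\medskip
\noindent\textbf{A regularity result.}
The next estimate is classical (see \cite[Chapter~4]{McL00}). We recall its proof in the Appendix, to show that the constant does not depend on $H$.

\begin{proposition}\label{prop:ell}
Let $H$ be an open half-space, possibly disjoint from $B_1$. Let $v\in H^1(B_1;\Rn)$ vanish on $H$ and solve $\operatorname{div}\C e(v)=0$ weakly in $B_1\sm\ol H$. Then $v$ is smooth in $B_1\sm\ol H$ and
\[
\|e(v)\|_{L^\infty(B_{1/2})}\leq C(n,\C)\,\|e(v)\|_{L^2(B_1)}\,.
\]
\end{proposition}

\section{Sobolev replacement of functions with small jump,\\ keeping a prescribed value}\label{sec:lusin}

In this section we prove \eqref{eq:intro}. We first show that a function with little jump in a ball is close to a rigid motion on most of that ball.

\begin{lemma}\label{lem:rigid}
For every $\gamma\in(0,1)$ there are $\kappa,M>0$, depending only on $n$ and $\gamma$, with the following property. If $B$ is a ball of radius $r$, $u\in GSBD^2(B)$ and $\hn(J_u)\leq\kappa r^{n-1}$, then there is a rigid motion $a$ such that
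\[
\Big|\Big\{y\in B\colon|u(y)-a(y)|>Mr\fint_B|e(u)|\dx\Big\}\Big|\leq\gamma|B|\,.
\]
\end{lemma}

\begin{proof}
By scaling we may take $B=B_1$. Fix a Borel representative of $u$, set $m:=\int_B|e(u)|\dx$ and $\kappa:=1/T$, with $T$ large to be chosen, and let
\[
Z:=\{(x,y)\in B\times B\colon|(u(y)-u(x))\cdot(y-x)|>Tm\}\,.
\]
Below $C$ depends only on $n$. Fix $z\in B_2$. By \eqref{eq:slice}, for a.e.\ $x\in B\cap(B-z)$ either the segment $[x,x+z]$ meets $J_u$, or
\[
|(u(x+z)-u(x))\cdot z|\leq4\int_0^1|e(u)|(x+tz)\dt\,.
\]
The first alternative occurs on a set of measure at most $|z|\,\hn(J_u)\leq2/T$. The right-hand side above has integral at most $4m$ with respect to $x$, so it exceeds $Tm$ on a set of measure at most $4/T$. Integrating in $z$, we find $|Z|\leq C/T$.

Let $Z_x:=\{y\colon(x,y)\in Z\}$. Let $x_0,x_1,\dots,x_n$ range in the balls of radius $\frac1{8n}$ centred at $0,e_1/2,\dots,e_n/2$, respectively. The matrix $X$ with columns $x_i-x_0$ then satisfies $\|X^{-1}\|\leq4$. The average over all these choices of
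\[
\sum_{i<j}\chi_Z(x_i,x_j)+\frac1{\gamma|B|}\sum_i|Z_{x_i}|
\]
is at most $C/(\gamma T)$, and we fix $T$ so that this is less than $1$. We can then choose the points so that no pair $(x_i,x_j)$ is in $Z$ and $|\bigcup_iZ_{x_i}|\leq\gamma|B|$.

Let $\ell$ be the affine map with $\ell(x_i)=u(x_i)$ for all $i$, and let $S:=e(\ell)$. Then $|S(x_i-x_j)\cdot(x_i-x_j)|\leq Tm$ for all $i,j$. By polarisation $|X^TSX|\leq CTm$, hence $|S|\leq CTm$. So the rigid motion $a(y):=\ell(y)-Sy$ satisfies $|(u-a)(x_i)|\leq CTm$. If $y\in B\sm\bigcup_iZ_{x_i}$, the identity $(a(y)-a(x_i))\cdot(y-x_i)=0$ gives
\[
|(u-a)(y)\cdot(y-x_i)|\leq Tm+2\,|(u-a)(x_i)|\leq CTm\,,\qquad i=0,\dots,n\,.
\]
Taking differences, we get $|X^T(u-a)(y)|\leq CTm$, and therefore $|(u-a)(y)|\leq CTm$.
\end{proof}

\begin{theorem}\label{thm:lusin}
Let $D$ be $1$-flat in $B_2$ and let $u\in GSBD^2(B_2)$ vanish on $D$. Then there is $v\in H^1(B_1;\Rn)$, vanishing on $D$, such that
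\[
\int_{B_1}|e(v)|^2\dx\leq C\int_{B_2}|e(u)|^2\dx\,,\qquad|\{x\in B_1\colon v(x)\neq u(x)\}|\leq C\,\hn(J_u)^{\frac n{n-1}}\,,
\]
with $C$ depending only on $n$. In particular, if $\hn(J_u)=0$ then $u\in H^1(B_1;\Rn)$.
\end{theorem}

\begin{proof}
The set $D\cap B_2$ contains the part in $B_2$ of a right-angled cone with vertex at any of its points. Hence there is $c_n\in(0,1)$ such that $|D\cap P|\geq c_n|P|$ for every ball $P\subset B_2$ centred in $D$. Let $\kappa$ and $M$ be given by Lemma~\ref{lem:rigid} for $\gamma:=5^{-n}c_n/4$.

\smallskip
\noindent\textbf{Step 1. The set where $u$ is kept.} Consider the closed set
\[
F:=\{x\in\Rn\colon\hn(J_u\cap B_t(x))\leq6^{1-n}\kappa\,t^{n-1}\ \text{ for all }t>0\}\,.
\]
By Vitali's covering lemma there are disjoint balls $B_{t_k}(y_k)$, each violating this inequality, such that the balls $B_{5t_k}(y_k)$ cover $\Rn\sm F$. Thus
\begin{equation}\label{eq:vol}
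|\Rn\sm F|\leq C\sum_kt_k^n\leq C\Big(\sum_kt_k^{n-1}\Big)^{\frac n{n-1}}\leq C\,\hn(J_u)^{\frac n{n-1}}\,.
\end{equation}
If $|\Rn\sm F|\geq|B_1|$, the theorem holds with $v=0$. So we assume $|\Rn\sm F|<|B_1|$, which implies $|F\cap B_1|>0$ and $\dist(\cdot,F)\leq1$. We shall find $v$ equal to $u$ a.e.\ in $F\cap B_1$.

\smallskip
\noindent\textbf{Step 2. A Whitney covering, stopped at scale $\epsilon$.} For $\epsilon\in(0,1/4)$ let
\[
\rho(x):=\epsilon+\tfrac1{10}\dist(x,F)<\tfrac12\,.
\]
Vitali's lemma gives finitely many points $x_i\in B_1$ such that, with $r_i:=\rho(x_i)$, the balls $B_{r_i/10}(x_i)$ are disjoint and the balls $B_{r_i/2}(x_i)$ cover $B_1$. Set $q_i:=B_{r_i}(x_i)$ and $q_i':=B_{2r_i}(x_i)\subset B_2$. Since $\Lip(\rho)\leq\frac1{10}$, we have $\frac45r_i\leq\rho\leq\frac65r_i$ in $q_i'$. Comparing volumes, we see that each point lies in at most $C$ of the balls $q_i'$. Normalising cut-off functions, we obtain $\varphi_i\in C^\infty(B_1;[0,1])$ supported in $q_i$, with $\sum_i\varphi_i=1$ and $|\nabla\varphi_i|\leq C/r_i$.

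There is $y\in F$ with $|y-x_i|<10r_i$. Then $q_i'\subset B_{12r_i}(y)$, so that $\hn(J_u\cap q_i')\leq\kappa(2r_i)^{n-1}$. Lemma~\ref{lem:rigid} therefore applies in \emph{every} $q_i'$. It gives rigid motions $a_i$ and sets $E_i\subset q_i'$ with $|E_i|\leq\gamma|q_i'|$ and
\begin{equation}\label{eq:ai}
|u-a_i|\leq Cr_im_i\quad\text{in }q_i'\sm E_i\,,\qquad\text{where } m_i:=\fint_{q_i'}|e(u)|\dx\,.
\end{equation}
Let $P_x:=B_{\rho(x)/2}(x)$. If $x\in q_i$, then $P_x\subset q_i'$ and $|P_x|\geq5^{-n}|q_i'|$, so that
\begin{equation}\label{eq:Px}
|E_i|\leq\tfrac14c_n|P_x|\leq\tfrac14|P_x|\,.
\end{equation}

Suppose that $q_i$ contains a point $x\in D$. By \eqref{eq:ai}, $|a_i|\leq Cr_im_i$ a.e.\ in $(D\cap P_x)\sm E_i$, a set of measure at least $\frac34c_n|P_x|$. By \eqref{eq:affine} the same bound holds in $q_i'$. Enlarging the constant in \eqref{eq:ai}, we may therefore take
\[
a_i=0\qquad\text{whenever } q_i\cap D\neq\emptyset\,.
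\]

\smallskip
\noindent\textbf{Step 3. Gluing.} The function $v_\epsilon:=\sum_i\varphi_ia_i$ is smooth in $B_1$ and vanishes on $D$. If $x\in q_i\cap q_j$, then \eqref{eq:ai} and \eqref{eq:Px} give $|a_i-a_j|\leq C\rho(x)(m_i+m_j)$ on at least half of $P_x$, and hence also at $x$, by \eqref{eq:affine}. For $x\in q_j\cap B_1$ it follows that
\[
|e(v_\epsilon)(x)|=\Big|\sum_i\nabla\varphi_i(x)\odot\big(a_i(x)-a_j(x)\big)\Big|\leq C\sum_{i\colon x\in q_i}m_i\,.
\]
By the bounded overlap and Jensen's inequality,
\begin{equation}\label{eq:veps}
\int_{B_1}|e(v_\epsilon)|^2\dx\leq C\sum_i|q_i|\,m_i^2\leq C\int_{B_2}|e(u)|^2\dx\,.
\end{equation}

\smallskip
\noindent\textbf{Step 4. The limit $\epsilon\to0$.} Let $x\in F\cap B_1$ be a point of approximate continuity of $u$ and a Lebesgue point of $|e(u)|$. Here $\rho(x)=\epsilon$. If $x\in q_i$, then $q_i'\subset B_{4\epsilon}(x)$, so $m_i$ is bounded by a constant $C_x$ independent of $\epsilon$. Given $t>0$, for $\epsilon$ small we have $|u-u(x)|\leq t$ on three quarters of $P_x$. By \eqref{eq:ai} and \eqref{eq:Px}, $|a_i-u(x)|\leq t+C\epsilon C_x$ on half of $P_x$. Then \eqref{eq:affine} gives $|a_i(x)-u(x)|\leq C(t+\epsilon C_x)$. This proves that $v_\epsilon\to u$ a.e.\ in $F\cap B_1$.

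By \eqref{eq:korn} and \eqref{eq:veps} there are rigid motions $b_\epsilon$ such that, along a sequence $\epsilon\to0$, the functions $v_\epsilon-b_\epsilon$ converge weakly in $H^1$ and a.e.\ in $B_1$. The affine maps $b_\epsilon$ then converge on a set of positive measure, hence uniformly in $B_1$. So $v_\epsilon$ converges, weakly in $H^1$ and a.e., to a function $v$ that vanishes on $D$ and equals $u$ a.e.\ in $F\cap B_1$. The two estimates follow from \eqref{eq:veps} and \eqref{eq:vol}.
\end{proof}

\section{Decay of the Griffith energy with Dirichlet condition\\ and small jump}\label{sec:decay}

For a Borel set $E$ let
\[
G(u,E):=\int_EW(e(u))\dx+2\beta\,\hn(J_u\cap E)\,.
\]
If $B$ is a ball and $u\in GSBD^2(B)$ vanishes on $D$, a \emph{competitor} for $u$ in $B$ is a function $w\in GSBD^2(B)$ that vanishes on $D$ and satisfies $\{w\neq u\}\Subset B$. We denote by $\m_D(u,B)$ the infimum of $G(w,B)$ over the competitors, and set
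\[
\Dev_D(u,B):=G(u,B)-\m_D(u,B)\,.
\]
Replacing $u$ by $0$ in $B_t(x)$ and letting $t\uparrow\varrho$, we see that
\begin{equation}\label{eq:upper}
\m_D(u,B_\varrho(x))\leq\Lambda_0\,\varrho^{n-1}\,,\qquad\Lambda_0:=2\beta\,\hn(\partial B_1)\,.
\end{equation}

\begin{lemma}\label{lem:decay}
There is $C_1=C_1(n,\C)$ such that for every $\tau\in(0,1/8]$ there is $\varepsilon=\varepsilon(n,\C,\beta,\tau)\in(0,1)$ with the following property. If $D$ is $\varepsilon$-flat in $B_\varrho(x)$, $u\in GSBD^2(B_\varrho(x))$ vanishes on $D$, and $\hn(J_u)\leq\varepsilon\varrho^{n-1}$, then
\[
G(u,B_{\tau\varrho}(x))\leq C_1\tau^n\,G(u,B_\varrho(x))+\varepsilon^{-1}\Dev_D(u,B_\varrho(x))\,.
\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $n$ and $\C$, and $C_1$ is fixed at the end. Suppose that, for some $\tau$, the statement fails along a sequence $\varepsilon_h\to0$. We rescale the balls to $B_2$ and multiply the functions by constants to normalise their energy. This turns $G$ into a functional $G_h$ of the same form, with some $\beta_h>0$ in place of $2\beta$. We obtain sets $D_h$, $\varepsilon_h$-flat in $B_2$, and functions $u_h\in GSBD^2(B_2)$ vanishing on $D_h$, such that
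\begin{equation}\label{eq:contr}
G_h(u_h,B_2)=1\,,\qquad\delta_h:=\hn(J_{u_h})\to0\,,\qquad G_h(u_h,B_{2\tau})>C_1\tau^n\,,
\end{equation}
and, for every competitor $w$ for $u_h$ in $B_2$,
\begin{equation}\label{eq:almost}
G_h(u_h,B_2)\leq G_h(w,B_2)+\varepsilon_h\,.
\end{equation}
We pass to subsequences without relabelling, and take $h$ large. By flatness there are a half-space $H=\{x\cdot\nu<c\}$, with $|\nu|=1$ and $c\in[-3,3]$, and numbers $t_h\downarrow0$ such that
\begin{equation}\label{eq:sandwich}
(H-t_h\nu)\cap B_2\subset D_h\cap B_2\subset H+t_h\nu\,.
\end{equation}

\smallskip
\noindent\textbf{Step 1. Compactness.} Let $v_h\in H^1(B_1;\Rn)$ be given by Theorem~\ref{thm:lusin}, so that $\|e(v_h)\|_{L^2(B_1)}\leq C$. Let $N_h$ be the set of points of $B_1$ at which $\{u_h\neq v_h\}$ does not have density $0$. By Lebesgue's theorem $|N_h|\leq C\delta_h^{n/(n-1)}$. Since $\beta_h\delta_h\leq1$,
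\begin{equation}\label{eq:Nh}
|N_h|\to0\,,\qquad\beta_h|N_h|\leq C\delta_h^{1/(n-1)}\to0\,.
\end{equation}
By \eqref{eq:korn} there are rigid motions $b_h$ such that $v_h-b_h\weak v$ in $H^1(B_1;\Rn)$. If $H$ meets $B_1$, the $v_h$ vanish on a fixed ball and we take $b_h=0$. If not, $D_h\cap B_{1/2}=\emptyset$. In both cases $v$ vanishes on $H$, and the functions
\[
w_h:=b_h+v(\cdot-t_h\nu)\in H^1(B_{1/2};\Rn)
\]
vanish on $D_h$, by \eqref{eq:sandwich}. By Rellich's theorem and the continuity of translations,
\begin{equation}\label{eq:wh}
w_h-v_h\to0\quad\text{and}\quad e(w_h)\to e(v)\qquad\text{in }L^2(B_{1/2})\,.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The limit equation.} The difference $e(u_h)-e(v_h)$ is bounded in $L^2(B_1)$ and is zero a.e.\ outside $N_h$. Hence $e(u_h)\weak e(v)$ in $L^2(B_1)$. If $\phi\in C_c^\infty(B_1\sm\ol H;\Rn)$, then for $h$ large $u_h+\phi$ is a competitor with the same jump set as $u_h$. In the limit, \eqref{eq:almost} gives
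\[
0\leq\int_{B_1}\big(2\,\C e(v):e(\phi)+W(e(\phi))\big)\dx\,.
\]
Replacing $\phi$ by its small multiples of either sign, we get $\operatorname{div}\C e(v)=0$ in $B_1\sm\ol H$. By Proposition~\ref{prop:ell},
\begin{equation}\label{eq:bdd}
|e(v)|\leq C\qquad\text{a.e.\ in }B_{1/2}\,.
\end{equation}

\smallskip
\noindent\textbf{Step 3. Comparison.} Divide $[2\tau,3\tau]\subset(0,1/2)$ into at least $\tau^{-n}$ equal intervals. One of them, say $[p,q]$, satisfies along a subsequence
\[
\int_{B_q\sm B_p}|e(v_h)|^2\dx\leq C\tau^n\,.
\]
Fix $p'\in(p,q)$ and $\psi\in C_c^\infty(B_{p'};[0,1])$ with $\psi=1$ in $B_p$. The function $z_h:=\psi w_h+(1-\psi)v_h$ is in $H^1(B_q;\Rn)$, vanishes on $D_h$, and
\[
e(z_h)=\psi\,e(w_h)+(1-\psi)\,e(v_h)+\nabla\psi\odot(w_h-v_h)\,.
\]
So \eqref{eq:wh} and \eqref{eq:bdd} yield
\begin{equation}\label{eq:zh}
\limsup_{h\to\infty}\int_{B_q}W(e(z_h))\dx\leq C\tau^n\,.
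\end{equation}
Integrating in polar coordinates and using \eqref{eq:Nh}, we find $R_h\in(p',q)$ with
\begin{equation}\label{eq:cut}
\beta_h\,\hn(N_h\cap\partial B_{R_h})\leq\frac{\beta_h|N_h|}{q-p'}\to0\,.
\end{equation}
Let $\tilde u_h$ be the competitor equal to $z_h$ in $B_{R_h}$ and to $u_h$ elsewhere. Near $\partial B_{R_h}$ it equals $v_h$ on one side and $u_h$ on the other. Thus at a point of $\partial B_{R_h}\sm N_h$ the set $\{\tilde u_h\neq v_h\}$ has density $0$, and such a point can belong to $J_{\tilde u_h}$ only if it belongs to the $\hn$-null set $J_{v_h}$. We use $\tilde u_h$ in \eqref{eq:almost} and cancel the energy outside $\ol{B_{R_h}}$, obtaining
\[
G_h(u_h,B_{2\tau})\leq\int_{B_q}W(e(z_h))\dx+\beta_h\,\hn(N_h\cap\partial B_{R_h})+\varepsilon_h\,.
\]
By \eqref{eq:zh} and \eqref{eq:cut}, $\limsup_hG_h(u_h,B_{2\tau})\leq C\tau^n$. This contradicts \eqref{eq:contr} if $C_1>C$.
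\end{proof}

\section{From weak to strong minimisers of the Dirichlet problem}\label{sec:strong}

From now on
\[
D:=\Omega'\sm\ol\Omega=\Omega'\sm(\Omega\cup\dod)\,,
\]
and $\dod$ is of class $C^1$: near each point of $\dod$, in suitable orthonormal coordinates, $\Omega$ is the strict epigraph of a $C^1$ function. We denote by $\partial(\dod)$ the boundary of $\dod$ relative to $\partial\Omega$. It is a compact set disjoint from $\Omega'$. The weak form of \eqref{eq:G} is
\begin{equation}\label{eq:PK}
\min\Big\{\int_{\Omega'}W(e(u))\dx+2\beta\,\hn(J_u\sm K)\colon u\in GSBD^2(\Omega'),\ u=u_0\text{ in }D\Big\}\,,
\end{equation}
and its version on an open set $A\subset\Omega'$ is
\begin{equation}\label{eq:PA}
\min\big\{G(u,A)\colon u\in GSBD^2(A),\ u=u_0\text{ in }A\cap D\big\}\,.
\end{equation}

\begin{definition}
Let $A\subset\Omega'$ be open and $u\in GSBD^2(A)$.

(i) We call $u$ a \emph{local minimiser} in $A$ if $u-u_0$ vanishes on $D$ and $G(u,B)\leq G(w+u_0,B)$ for every ball $B\subset A$ and every competitor $w$ for $u-u_0$ in $B$.

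(ii) Given $\omega>0$ and $s\in(0,1)$, we call $u$ an \emph{$(\omega,s)$-quasi-minimiser} in $A$ if $u$ vanishes on $D$ and $\Dev_D(u,B_\varrho(x))\leq\omega\varrho^{n-1+s}$ whenever $B_\varrho(x)\subset A$ and $\varrho\leq1$.
\end{definition}

Solutions of \eqref{eq:PA} are local minimisers in $A$, and solutions of \eqref{eq:PK} are local minimisers in the open set $\Omega'\sm K$.

\begin{proposition}\label{prop:quasi}
If $u$ is a local minimiser in $A$, then $u-u_0$ is an $(\omega,1/2)$-quasi-minimiser in $A$, with $\omega$ depending only on $n$, $\C$, $\beta$ and $\|e(u_0)\|_\infty$.
\end{proposition}

\begin{proof}
Let $B\subset A$ have radius $\varrho\leq1$, and let $t:=\varrho^{1/2}$. Adding $\pm u_0$ does not change jump sets, and $W(\xi+\zeta)\leq(1+t)W(\xi)+2t^{-1}W(\zeta)$. Hence, for every competitor $w$ for $u-u_0$ in $B$,
\begin{align*}
G(u-u_0,B)&\leq(1+t)\,G(u,B)+C\varrho^{n-1/2}\\
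&\leq(1+t)\,G(w+u_0,B)+C\varrho^{n-1/2}\leq(1+3t)\,G(w,B)+C\varrho^{n-1/2}\,.
\end{align*}
Taking the infimum in $w$ and using \eqref{eq:upper}, we get $\Dev_D(u-u_0,B)\leq(3\Lambda_0+C)\varrho^{n-1/2}$.
\end{proof}

The regularity of $\dod$ is used only through the following remark.

\begin{remark}\label{rem:flat}
For all $\varepsilon,\eta>0$ there is $\varrho_1>0$ such that $D$ is $\varepsilon$-flat in every ball $B\subset\Omega'$ with radius at most $\varrho_1$ and $\dist(B,\partial(\dod))>\eta$. Indeed, the set $\Sigma$ of the points of $\dod$ at distance at least $\eta$ from $\partial(\dod)$ is compact. Each of its points is the centre of a ball in which $D$ is $\varepsilon$-flat, as one sees by writing $\dod$ as a graph over the tangent plane. Every small enough ball that meets $\Sigma$ lies in one of these balls. If $B$ does not meet $\Sigma$, then it does not meet $\partial\Omega$, so it lies in $\Omega$ or in $D$.
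\end{remark}

\begin{theorem}\label{thm:density}
Let $u$ be an $(\omega,s)$-quasi-minimiser in an open set $A\subset\Omega'$, and let $\eta>0$. There are $\theta_0>0$, depending only on $n$, $\C$, $\beta$, $s$, and $\varrho_0>0$, depending also on $\omega$, $\eta$ and the fixed boundary $\dod$, such that
\begin{equation}\label{eq:lower}
\hn(J_u\cap B_\varrho(x))\geq\theta_0\,\varrho^{n-1}
\end{equation}
for every ball $B_\varrho(x)\subset A$ with $x\in\ol{J_u}$, $\varrho\leq\varrho_0$ and $\dist(B_\varrho(x),\partial(\dod))>\eta$. Moreover, $u$ has a representative in $H^1_{\rm loc}\cap C^{0,(1+s)/2}_{\rm loc}$ on $A\sm\ol{J_u}$.
\end{theorem}

\begin{proof}
Fix $\tau\in(0,1/8]$ with $2C_1\tau\leq\tau^s$, and let $\varepsilon$ be given by Lemma~\ref{lem:decay}. Set $\Lambda:=\Lambda_0+1$. With $\varrho_1$ as in Remark~\ref{rem:flat}, choose $k_0\in\mathbb N$, $\theta_0$ and $\varrho_0\leq\min\{1,\varrho_1\}$ so that
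\[
\Lambda\tau^{k_0s}\leq2\beta\varepsilon\,,\qquad\theta_0=\varepsilon\,(\tau^{k_0}/2)^{n-1}\,,\qquad2\omega\varrho_0^s\leq\varepsilon\tau^{n-1+s}\,.
\]
Let $B_\varrho(x)\subset A$ be any ball with $\varrho\leq\varrho_0$ and $\dist(B_\varrho(x),\partial(\dod))>\eta$ for which \eqref{eq:lower} fails. We show that, near $x$, $u$ is in $H^1$ and has a representative in $C^{0,(1+s)/2}$. This proves both assertions. Indeed, it implies $x\notin\ol{J_u}$, and every point of $A\sm\ol{J_u}$ is the centre of such a ball for a suitable $\eta$.

\smallskip
\noindent\textbf{Step 1. Iteration.} Let $r:=\varrho/2$, $y\in B_r(x)$, $r_k:=\tau^kr$, and $\Phi_k:=r_k^{1-n}G(u,B_{r_k}(y))$. We claim that
\begin{equation}\label{eq:ind}
\Phi_k\leq\Lambda\tau^{ks}\qquad\text{for all }k\geq0\,.
\end{equation}
For $k=0$ this follows from \eqref{eq:upper} and $\omega r^s\leq1$. Assume it for some $k$. Then $\hn(J_u\cap B_{r_k}(y))\leq\varepsilon r_k^{n-1}$: for $k\leq k_0$ because \eqref{eq:lower} fails, and for $k>k_0$ by \eqref{eq:ind} and the choice of $k_0$. Lemma~\ref{lem:decay} gives
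\[
\Phi_{k+1}\leq C_1\tau\,\Phi_k+\varepsilon^{-1}\tau^{1-n}\omega r_k^s\leq\tfrac12\Lambda\tau^{(k+1)s}+\tfrac12\tau^{(k+1)s}\leq\Lambda\tau^{(k+1)s}\,,
\]
and the claim follows. In the rest of the proof $C$ may depend on $u$ and $B_\varrho(x)$, but not on $y$ or $t$. We have shown that
\begin{equation}\label{eq:morrey}
G(u,B_t(y))\leq C\,t^{n-1+s}\qquad\text{for } y\in B_r(x),\ t\leq r\,.
\end{equation}

\smallskip
\noindent\textbf{Step 2. H\"older continuity.} By \eqref{eq:morrey} and \eqref{eq:dens}, $\hn(J_u\cap B_r(x))=0$. Hence $u\in H^1(B_{r/2}(x);\Rn)$, by Theorem~\ref{thm:lusin}. For $y\in B_{r/4}(x)$ and $t\leq r/4$, let $L_t$ be the mean of $\nabla u$ on $B_t(y)$. Korn's inequality and \eqref{eq:morrey} give
\[
\fint_{B_t(y)}|\nabla u-L_t|^2\dx\leq C\,t^{s-1}\,,\qquad\text{and so}\qquad|L_{t/2}-L_t|\leq C\,t^{(s-1)/2}\,.
\]
Since $s<1$, summing over dyadic radii yields $|L_t|\leq Ct^{(s-1)/2}$. Therefore
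\[
\int_{B_t(y)}|\nabla u|\dx\leq C\,t^{n-1+\alpha}\,,\qquad\alpha:=\frac{1+s}2\,.
\]
By Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GT01}, this bound implies that $u$ has a $C^{0,\alpha}$ representative near $x$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\dod$ be of class $C^1$, let $A\subset\Omega'$ be open, and let $u$ be a solution of \eqref{eq:PA}, or more generally a local minimiser in $A$. Then
\begin{equation}\label{eq:closed}
\hn\big(A\cap(\ol{J_u}\sm J_u)\big)=0
\end{equation}
and, for a suitable representative,
\begin{equation}\label{eq:reg}
u\in C^\infty\big((A\cap\Omega)\sm\ol{J_u};\Rn\big)\cap C^{0,3/4}_{\rm loc}\big(A\sm\ol{J_u};\Rn\big)\,.
\end{equation}
In particular, for every $U\Subset A\sm\ol{J_u}$ there is $C_U$ such that
\begin{equation}\label{eq:holder}
|u(x)-u(y)|\leq C_U|x-y|^{1/2}\qquad\text{for }x,y\in U\,,
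\end{equation}
and for every $x_0\in(\dod\cap A)\sm\ol{J_u}$ there is $r_{x_0}>0$ such that
\begin{equation}\label{eq:bdry}
|u(x)-u_0(x_0)|\leq|x-x_0|^{1/2}\qquad\text{for }|x-x_0|\leq r_{x_0}\,.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:quasi}, Theorem~\ref{thm:density} applies with $s=1/2$ to $u-u_0$, whose jump set is $J_u$. Every point of $A$ has positive distance from $\partial(\dod)$. So \eqref{eq:lower} holds at every $x\in A\cap\ol{J_u}$ for all small $\varrho$, and \eqref{eq:closed} follows from \eqref{eq:dens}.

Since $u_0$ is Lipschitz, the same theorem gives $u\in H^1_{\rm loc}\cap C^{0,3/4}_{\rm loc}$ in $A\sm\ol{J_u}$. Smooth perturbations show that $\operatorname{div}\C e(u)=0$ in $(A\cap\Omega)\sm\ol{J_u}$, and $u$ is smooth there by Proposition~\ref{prop:ell}. This proves \eqref{eq:reg}, and hence \eqref{eq:holder}.

Finally, a point $x_0$ as in the statement lies in $\ol D$, so $u(x_0)=u_0(x_0)$ by continuity. Thus $|u(x)-u_0(x_0)|\leq C|x-x_0|^{3/4}$ near $x_0$, which gives \eqref{eq:bdry} for $r_{x_0}$ small.
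\end{proof}

\begin{corollary}\label{cor:main}
Let $\dod$ be of class $C^1$ and let $u$ be a solution of \eqref{eq:PK}. Then $J_u\cup K$ is contained in $\Omega\cup\dod$, it differs by an $\hn$-null set from the relatively closed subset $(\ol{J_u}\cap\Omega')\cup K$ of $\Omega'$, and
\[
u\in C^\infty\big(\Omega\sm(\ol{J_u}\cup K);\Rn\big)\cap C\big(\Omega'\sm(\ol{J_u}\cup K);\Rn\big)\,.
\]
\end{corollary}

\begin{proof}
There are no jump points in the open set $D$, where $u=u_0$. The rest is Theorem~\ref{thm:main} for $A=\Omega'\sm K$.
\end{proof}

\begin{remark}
If $u$ solves \eqref{eq:PA} for $A=\Omega'\sm K$, then $(u,\ol{J_u})$ is a strong solution. By Theorem~\ref{thm:main} this pair is admissible in \eqref{eq:G} and has energy $G(u,A)$. Let $(w,\Gamma)$ be any admissible pair with finite energy. Almost every line in a given direction meets $\Gamma\cap A$ in a finite set, and meets $\dod$ in a locally finite subset of $\Omega'$. Since $w$ is continuous in $A\sm\Gamma$, its slices are piecewise absolutely continuous and jump only on $\Gamma$. Hence $w\in GSBD^2(A)$ with $J_w\subset\Gamma$, and the energy of $(w,\Gamma)$ is at least $G(w,A)\geq G(u,A)$.

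When $\hn(K)<\infty$, the same slicing argument shows that $GSBD^2(A)=GSBD^2(\Omega')$, so that this weak problem is \eqref{eq:PK}. Together with the existence of weak minimisers \cite{CC21}, this gives the existence of strong solutions.
\end{remark}

\appendix
\section{The elliptic estimate}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
Assume first that either $H\cap B_1=\emptyset$ or $0\in\partial H$, and let $\nu$ be the unit normal to $\partial H$. For $\zeta\in C_c^\infty(B_1)$, testing the equation with $\zeta^2v$ gives
\[
\int W(e(\zeta v))\dx=\int W(\nabla\zeta\odot v)\dx\,.
\]
Since $\|\nabla(\zeta v)\|_{L^2}\leq\sqrt2\,\|e(\zeta v)\|_{L^2}$, we obtain Caccioppoli's inequality
\[
\|\nabla v\|_{L^2(B_p)}\leq C(q-p)^{-1}\|v\|_{L^2(B_q)}\,,\qquad 0<p<q\leq1\,.
\]
Difference quotients of $v$ in directions orthogonal to $\nu$ satisfy the same hypotheses on smaller balls. By iteration, all tangential derivatives of $v$ and of $\nabla v$ are bounded in $L^2(B_{3/4})$ by a multiple of $\|v\|_{L^2(B_1)}$.

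We have $W(a\odot\nu)\geq c|a|^2$ with $c>0$ independent of $\nu$. So in $B_1\sm\ol H$ the equation expresses $\partial_{\nu\nu}v$ as a linear combination, with bounded coefficients, of the other second derivatives. Induction on the number of normal derivatives gives
\[
\|v\|_{H^k(B_{3/4}\sm\ol H)}\leq C(n,\C,k)\,\|v\|_{L^2(B_1)}\qquad\text{for every }k\,.
\]
By \eqref{eq:korn} we may replace $\|v\|_{L^2(B_1)}$ by $\|e(v)\|_{L^2(B_1)}$, after subtracting a rigid motion if $H\cap B_1=\emptyset$. The Sobolev embedding then gives smoothness and the required estimate in these two cases.

For general $H$, smoothness follows from the first case applied in small balls. Let $x\in B_{1/2}\sm\ol H$. If $\dist(x,H)\geq1/8$, we bound $|e(v)(x)|$ by the first case in $B_{1/8}(x)$. Otherwise we use the second case in $B_{1/4}(y)\subset B_1$, where $y$ is the projection of $x$ on $\partial H$.
\end{proof}

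\begin{thebibliography}{99}

\bibitem{AF84} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{AT22} S.~Almi and E.~Tasso, \emph{A general criterion for jump set slicing and applications}, arXiv:2212.09822.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BG14} J.-F.~Babadjian and A.~Giacomini, \emph{Existence of strong solutions for quasi-static evolution in brittle fracture}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 925--974.

\bibitem{CCS22} F.~Cagnetti, A.~Chambolle and L.~Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022), 1179--1216.

\bibitem{CCF16} A.~Chambolle, S.~Conti and G.~Francfort, \emph{Korn--Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J. 65 (2016), 1373--1399.

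\bibitem{CCI19} A.~Chambolle, S.~Conti and F.~Iurlano, \emph{Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy}, J. Math. Pures Appl. 128 (2019), 119--139.

\bibitem{CC19} A.~Chambolle and V.~Crismale, \emph{Existence of strong solutions to the Dirichlet problem for the Griffith energy}, Calc. Var. Partial Differential Equations 58 (2019), no.~136; arXiv:1811.07147.

\bibitem{CC21} A.~Chambolle and V.~Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021), 701--719.

\bibitem{Con26} S.~Conti, \emph{Lecture notes on geometric rigidity and Korn's inequality in elasticity}, arXiv:2612.14730.

\bibitem{CFI17} S.~Conti, M.~Focardi and F.~Iurlano, \emph{Integral representation for functionals defined on $SBD^p$ in dimension two}, Arch. Ration. Mech. Anal. 223 (2017), 1337--1374.

\bibitem{CFI19} S.~Conti, M.~Focardi and F.~Iurlano, \emph{Existence of strong minimizers for the Griffith static fracture model in dimension two}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 36 (2019), 455--474.

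\bibitem{DM13} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013), 1943--1997.

\bibitem{DCL89} E.~De Giorgi, M.~Carriero and A.~Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Rational Mech. Anal. 108 (1989), 195--218.

\bibitem{Ebo03} F.~Ebobisse, \emph{A lower semicontinuity result for some integral functionals in the space SBD}, arXiv:math/0306428.

\bibitem{FM98} G.~A.~Francfort and J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{Fri17} M.~Friedrich, \emph{A Korn-type inequality in SBD for functions with small jump sets}, Math. Models Methods Appl. Sci. 27 (2017), 2461--2484.

\bibitem{FLS24} M.~Friedrich, C.~Labourie and K.~Stinson, \emph{Strong existence for free discontinuity problems in linear elasticity}, arXiv:2402.09396.

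\bibitem{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{McL00} W.~McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
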